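\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\SD}{\mathbf{SD}}
\newcommand{\LSU}{\mathbf{LSU}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fix}{\mathcal{I}}
\newcommand{\G}{\widehat{\mathbb{G}}}
\newcommand{\hu}{\widehat{u}}

\title{Short proofs for optimally weighted false discovery rate control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

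\begin{abstract}
Why is optimal weighting optimal? Roquain and van de Wiel (2009) showed that their multi-weighted step-up procedure is, up to explicit error terms, at least as powerful as every weighted Benjamini--Hochberg procedure. We derive this oracle inequality from two set inclusions, Hoeffding's inequality and a scaling property of concave functions. No leave-one-out procedure is needed, and the two exponential error terms are divided by $m$ and $m^2$, where $m$ is the number of tests. The same argument gives their consistency theorem under fewer assumptions. We also obtain their finite-sample false discovery rate bound from one short computation, shared by the step-up and step-down cases.
\end{abstract}

\section{Introduction}

When many hypotheses are tested at once, some tests are usually more informative than others. The procedure of \citet{BH} can use this information through weights on the $p$-values, and under independence it then keeps its false discovery rate (FDR) guarantee \citep{GRW}. The best weights depend on the proportion of rejections, which is random and itself depends on the weights.

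\citet{RW}, hereafter RW, resolved this circularity by optimizing the weights separately for each rejection proportion and running a step-up procedure on the resulting thresholds. Their central result is a finite-sample oracle inequality for the power. It comes with a finite-sample FDR bound and a consistency theorem.

RW's proofs of all three results pass through auxiliary procedures run on $m-1$ hypotheses. For the power, they express each rejection probability by means of such a procedure, and then control the $m$ auxiliary rejection proportions simultaneously. For the FDR, they give separate step-up and step-down proofs, the second by a summation by parts taken from \citet{GBS}. Among later works, \citet{DDR} gave a more concise proof of closely related FDR bounds, and \citet{Dur} proved asymptotic optimality for data-driven weights with a fixed number of groups. We know of no later proof of the finite-sample oracle inequality.

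The main point of this paper is that the power can be studied without leaving any hypothesis out. The rejection set grows with the rejection proportion, so it can be compared directly with the set obtained by freezing this proportion at a deterministic value. We prove all three theorems of RW, keeping their numbers:
\begin{itemize}
\item[(i)] the FDR bound (Theorem~\ref{th:fdr}), by one computation for both procedures;
\item[(ii)] the oracle inequality (Theorem~\ref{th:pow}), with smaller error terms;
\item[(iii)] consistency (Theorem~\ref{th:asymp}), without continuity of the limit curve and without any restriction on the competing weights.
\end{itemize}
The only outside result used is Hoeffding's inequality.

The ingredients have a history. Approximating the Benjamini--Hochberg threshold by a deterministic one goes back to \citet{GW}; see also \citet{FZ}, and \citet{RVer} for a finite-sample use. The use of Hoeffding's inequality in this problem, and the scaling step in Lemma~\ref{lem:mean}, are due to RW. Our proof of (i) is a streamlining of the leave-one-out arguments of RW and \citet{DDR}, the latter building on a step-down formula of \citet{RVil}. Its key step, which trades a factor $1-t$ for the event $\{p_i>t\}$, comes from \citet{GBS} and is also used in both of those papers.

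Section~\ref{sec:prel} fixes the setting and Section~\ref{sec:new} presents the approach. The theorems are stated in Section~\ref{sec:main}, discussed in Section~\ref{sec:disc} and proved in Section~\ref{sec:proofs}. The appendix deals with the existence of two limits related to Theorem~\ref{th:asymp}.

\section{Preliminaries}\label{sec:prel}

\subsection{Models for the $p$-values}

We observe $p_1,\dots,p_m\in[0,1]$. Put $H_i=0$ if the $i$-th null hypothesis is true and $H_i=1$ otherwise, and let $\cH_0=\{i:H_i=0\}$ and $\cH_1=\{i:H_i=1\}$.

In the \emph{conditional model}, the $H_i$ are fixed and the $p_i$ are independent. Each $p_i$ is uniform if $H_i=0$ and has c.d.f.\ $F_i$ if $H_i=1$. In the \emph{unconditional model}, the $H_i$ are first drawn independently with $\P(H_i=0)=\pi_0\in(0,1)$, and the conditional model holds given their values. The pairs $(H_i,p_i)$ are then independent. We write $\pi_1=1-\pi_0$, and $F_i(t)=1$ for $t\ge1$.

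\subsection{Assumptions and notation}

A level $\alpha\in(0,1)$ is fixed. The results on power use the assumption
\begin{equation}\tag{A1}\label{A1}
\text{each $F_i$ is continuous and strictly concave on $[0,1]$.}
\end{equation}
For a nondecreasing $G:[0,1]\to[0,1]$, let $\fix(G)=\sup\{u\in[0,1]:G(u)\ge u\}$. Whenever the argument of $G$ lies in $(0,1)$, put
\[
\fix^+_\lambda(G)=\fix(G)+\lambda-G(\fix(G)+\lambda),\qquad
\fix^-_\lambda(G)=G(\fix(G)-\lambda)-(\fix(G)-\lambda).
\]
Finally, let
\[
\delta_m(x)=\exp\{-2m(x-m^{-1})_+^2\},\qquad x\in\mathbb{R}.
\]

\subsection{Multiple testing procedures, FDR and power}

For a rejection set $R\subset\{1,\dots,m\}$, we write
\[
\FDP(R)=\frac{|R\cap\cH_0|}{|R|\vee1},\qquad \FDR(R)=\E[\FDP(R)],\qquad \Pow(R)=m^{-1}\E|R\cap\cH_1|.
\]
Consider thresholds $0=t_i(0)\le t_i(1)\le\dots\le t_i(m)$ and the counts $N(k)=\sum_i\ind{p_i\le t_i(k)}$. The step-up and step-down procedures reject $R=\{i:p_i\le t_i(K)\}$, where, with $k$ ranging over $\{0,\dots,m\}$,
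\[
K=\max\{k:N(k)\ge k\}\quad\text{and}\quad K=\max\{k:N(j)\ge j\text{ for all }j\le k\}
\]
respectively. These are the procedures computed in Appendix~A of RW. In both cases $|R|=N(K)=K$, because $K\le N(K)\le N(K+1)\le K$ when $K<m$, and $N(m)\le m$.

\subsection{Multi-weighted procedures}

A \emph{weight vector} is a vector $\w\in[0,\infty)^m$ with sum $m$. A \emph{weight function} $\W$ assigns a weight vector $\W(u)$ to each $u\in(0,1]$, in such a way that each $\Delta_i(u)=\alpha uW_i(u)$ is nondecreasing. We set $\Delta_i(0)=0$.

The procedures $\SU(\W)$ and $\SD(\W)$ use the thresholds $t_i(k)=\Delta_i(k/m)$. We keep this notation for the corrected weights of Theorem~\ref{th:fdr}, whose sum is below $m$. A constant weight function $\w$ gives the weighted Benjamini--Hochberg procedure $\LSU(\w)=\SU(\w)$.

Let $\G_\W(u)=m^{-1}\sum_i\ind{p_i\le\Delta_i(u)}$, and let $\hu=K/m$ be the rejection proportion of $\SU(\W)$. If $\G_\W(u)\ge u$, then by monotonicity the grid point $\G_\W(u)$ satisfies the same inequality. Hence $\hu$ is the largest $u\in[0,1]$ with $\G_\W(u)\ge u$.

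\section{New approach}\label{sec:new}

\subsection{Frozen thresholds}

In the unconditional model, consider the rule that rejects $\{i:p_i\le\Delta_i(u)\}$ for a deterministic $u$. Its power and its mean rejection proportion are
\begin{equation}\label{eq:beta}
\beta_\W(u)=\frac{\pi_1}{m}\sum_{i=1}^mF_i(\Delta_i(u)),\qquad
G_\W(u)=\frac{\pi_0}{m}\sum_{i=1}^m(\Delta_i(u)\wedge1)+\beta_\W(u).
\end{equation}
Both are nondecreasing in $u$. A weight function $\W^\star$ is \emph{optimal} if $\beta_{\W^\star}(u)\ge\beta_\w(u)$ for all $u\in(0,1]$ and all weight vectors $\w$. We denote the objects attached to it by $\Delta^\star$, $\beta_\star$ and $G_\star$, and put $u^\star=\fix(G_\star)$. Taking $\w=\W(u)$ shows that $\beta_\W\le\beta_\star$ for every weight function $\W$.

\subsection{Comparison with the step-up procedure}

For any $v\in(0,1]$, the set $R=\SU(\W)$ satisfies
\begin{equation}\label{eq:incl}
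R\supset\{i:p_i\le\Delta_i(v)\}\ \text{ if }\hu\ge v,\qquad
R\subset\{i:p_i\le\Delta_i(v)\}\ \text{ if }\hu\le v.
\end{equation}
This leads to the following statement, from which all our results on power follow.

\begin{proposition}\label{prop}
In the unconditional model, let $\W$ be a weight function, and let $G\ge G_\W$ be a function such that $G(u)/u$ is nonincreasing on $(0,1]$. For $v\in(0,1]$, put $a=\delta_m(G_\W(v)-v)$ and $b=m\,\delta_m(v-G(v))$. Then $\P(\hu<v)\le a$, $\P(\hu>v)\le b$, and
\[
\beta_\W(v)-\pi_1a\ \le\ \Pow(\SU(\W))\ \le\ \beta_\W(v)+\pi_1b.
\]
\end{proposition}

The proof is in Section~\ref{sec:proofpow}. We will take $v$ just below $u^\star$ for the optimal procedure, and just above $\fix(G_\w)$ for a competitor $\LSU(\w)$.

\section{Main results}\label{sec:main}

\subsection{Finite-sample FDR control}

\begin{theorem}\label{th:fdr}
Let $\W$ be any weight function, and let $R$ be either
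\begin{itemize}
\item $\SU(\widetilde\W)$ with $\widetilde W_i(u)=W_i(u)/(1+\alpha W_i(1))$, or
\item $\SD(\widetilde\W)$ with $\widetilde W_i(u)=W_i(u)/(1+\alpha uW_i(u))$.
\end{itemize}
In the conditional model,
\[
\FDR(R)\le\alpha\max_{1\le k\le m}\Big\{m^{-1}\sum_{i\in\cH_0}W_i(k/m)\Big\}\le\alpha .
\]
In the unconditional model, the same holds with the maximum replaced by its expectation.
\end{theorem}

This is Theorem~4.1 of RW. It is proved in Section~\ref{sec:prooffdr}.

\subsection{Finite-sample power optimality}

\begin{theorem}\label{th:pow}
In the unconditional model, assume \eqref{A1}. Let $\W^\star$ be optimal and $0<\lambda<\pi_0(1-\alpha)$. Then, for every weight vector $\w$,
\begin{align*}
\Pow(\SU(\W^\star))\ge{}&\Pow(\LSU(\w))-\pi_1m\,\delta_m\big(\fix^+_\lambda(G_\w)\big)\\
&-\pi_1\,\delta_m\big(\fix^-_\lambda(G_\star)\big)\ind{\lambda<u^\star}-2\lambda(1-\alpha\pi_0).
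\end{align*}
Moreover $\fix^+_\lambda(G_\w)>0$, and $\fix^-_\lambda(G_\star)>0$ if $\lambda<u^\star$.
\end{theorem}

Theorem~4.2 of RW has the same hypotheses, with the coefficient $\pi_1m^2$ in front of both exponential terms. It follows by taking the supremum over $\w$. The proof is in Section~\ref{sec:proofpow}.

\subsection{Consistency}

Now fix $\pi_0$ and an infinite sequence $(F_i)_{i\ge1}$, and for each $m$ consider the unconditional model built on $F_1,\dots,F_m$. The dependence of $\W^\star$ and $G_\star$ on $m$ is left implicit.

\begin{theorem}\label{th:asymp}
Assume \eqref{A1} and let $\W^\star$ be optimal for each $m$. Suppose that $G_\star$ converges pointwise to a function $G^\infty$, put $u^\infty=\fix(G^\infty)$, and suppose that $\fix^-_\lambda(G^\infty)>0$ for $0<\lambda<u^\infty$. Then
\begin{equation}\label{eq:aspow}
\lim_m\Pow(\SU(\W^\star))=\lim_m\,\sup_\W\Pow(\SU(\W))=(1-\alpha\pi_0)u^\infty,
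\end{equation}
where the supremum is over all weight functions. Moreover,
\begin{equation}\label{eq:asfdr}
\limsup_m\FDR(\SU(\W^\star))\le\pi_0\alpha
\end{equation}
if $u^\infty>0$, or if
\begin{equation}\label{eq:cond}
\lim_n\lim_m\ m^{-1}\sum_{i=1}^m\ \sup_{0<u<1/n}W_i^\star(u)=1.
\end{equation}
\end{theorem}

Theorem~4.3 of RW also assumes that $G^\infty$ is continuous, and compares $\SU(\W^\star)$ only with sequences of weight vectors that satisfy similar convergence conditions. Their statement is written with ordinary limits. Appendix~\ref{app:fdr} shows that the FDR in \eqref{eq:asfdr} does converge, to $\pi_0\alpha$, and Appendix~\ref{app:pow} treats the limit of a competitor's power. The theorem is proved in Section~\ref{sec:proofasymp}.

\section{Conclusion and discussion}\label{sec:disc}

The proof of the oracle inequality consists of Lemma~\ref{lem:mean} and Section~\ref{sec:proofpow}. It uses no auxiliary procedure, so the union bound over the $m$ such procedures disappears as well. It also covers large weights. RW use the identity $G_\w(u)=\alpha\pi_0u+\beta_\w(u)$, which requires $\alpha uw_i\le1$ for all $i$, whereas we need it only for $\W^\star$, where it always holds.

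For consistency, two fixed values of $v$ in Proposition~\ref{prop} replace the arguments of RW on uniform convergence and on convergence of fixed points. Leaving one $p$-value out remains useful for the FDR, but all that is needed there is the short Lemma~\ref{lem:one}. Like RW, we treat only independent $p$-values and deterministic weights.

\section{Proofs}\label{sec:proofs}

\subsection{Useful notation and lemmas}

We use the inequality of \citet{Hoe} in the following form. If $\overline X$ is the average of $m$ independent variables with values in $[0,1]$ and $x\ge0$, then $\P(\overline X-\E\overline X\ge x)$ and $\P(\overline X-\E\overline X\le-x)$ are both at most $e^{-2mx^2}$.

The first lemma is deterministic and serves for the power.

\begin{lemma}\label{lem:mean}
Assume \eqref{A1} and let $\W^\star$ be optimal. Then, on $(0,1]$:
\begin{itemize}
\item[(a)] $\Delta_i^\star\le1$ for all $i$, and $G_\W(u)\le G_\star(u)=\alpha\pi_0u+\beta_\star(u)\le1-\pi_0(1-\alpha)$ for every $\W$;
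\item[(b)] $G_\w(u)/u$ is nonincreasing for every weight vector $\w$, and $G_\star(u)/u$ is strictly decreasing.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The $\Delta_i^\star(u)$ have average $\alpha u<1$, so some $\Delta_j^\star(u)$ is below $1$. By \eqref{A1}, $F_j$ is strictly increasing on $[0,1]$. If some $\Delta_i^\star(u)$ exceeded $1$, moving the excess from $i$ to $j$ would increase $\beta_\star(u)$, contradicting optimality. The rest follows from \eqref{eq:beta} and $\beta_\W\le\beta_\star\le\pi_1$.

(b) The c.d.f.\ $g_i$ of $p_i$ is nonnegative and concave on $[0,\infty)$, and strictly concave on $[0,1]$. For $0<v<u\le 1$ we therefore have $g_i(\alpha w_iv)/v\ge g_i(\alpha w_iu)/u$, strictly if $0<\alpha w_iu\le1$. Averaging over $i$ proves the first claim. For $\w=\W^\star(u)$, part (a) then gives $G_\star(v)/v\ge G_\w(v)/v>G_\w(u)/u=G_\star(u)/u$.
\end{proof}

The second lemma serves only for the FDR. Given thresholds $t_i(k)$, let $N_i(k)=N(k)-\ind{p_i\le t_i(k)}$. With $k$ ranging over $\{1,\dots,m\}$, define
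\[
\begin{array}{llll}
\text{step-up:}&L=\max\{k:N(k)\ge k-1\},&\ell_i=\max\{k:N_i(k)\ge k-1\},&c(k)=m;\\[3pt]
\text{step-down:}&L=(K+1)\wedge m,&\ell_i=\min\{k:N_i(k)<k\},&c(k)=k.
\end{array}
\]
The last minimum exists because $N_i(m)<m$. Note that $\ell_i$ does not depend on $p_i$, and that $L$ does not depend on the index $i$.

\begin{lemma}\label{lem:one}
For both procedures and every $i$:
\begin{itemize}
\item[(a)] $i\in R$ if and only if $p_i\le t_i(\ell_i)$, and then $K\ge\ell_i$, with equality in the step-up case;
\item[(b)] if $p_i>t_i(c(\ell_i))$, then $L=\ell_i$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step-up.} If $p_i\le t_i(\ell_i)$, then $N(\ell_i)\ge\ell_i$, so $K\ge\ell_i$ and $i\in R$. If $i\in R$, then $N_i(K)=K-1$, so $K\le\ell_i$ and $p_i\le t_i(\ell_i)$. If $p_i>t_i(m)$, then $N=N_i$, so $L=\ell_i$.

\emph{Step-down.} If $p_i\le t_i(\ell_i)$, then $N(k)\ge N_i(k)\ge k$ for $k<\ell_i$, and $N(\ell_i)\ge N_i(\ell_i-1)+1\ge\ell_i$. So $K\ge\ell_i$ and $i\in R$. If $p_i>t_i(\ell_i)$, then $N=N_i$ up to $\ell_i$, so $K=\ell_i-1$, $L=\ell_i$ and $i\notin R$.
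\end{proof}

\subsection{Proof of Theorem~\ref{th:fdr}}\label{sec:prooffdr}

Put $a_i(k)=\alpha kW_i(k/m)/m$. Both procedures have the nondecreasing thresholds
\[
t_i(k)=\frac{a_i(k)}{1+a_i(c(k))}=a_i(k)\big(1-t_i(c(k))\big)<1.
\]
In the conditional model, let $i\in\cH_0$, so that $p_i$ is uniform and independent of $\ell_i$. Using in turn Lemma~\ref{lem:one}(a), the identity above and Lemma~\ref{lem:one}(b), we get
\[
\E\Big[\frac{\ind{i\in R}}{K\vee1}\Big]
\le\E\Big[\frac{t_i(\ell_i)}{\ell_i}\Big]
=\E\Big[\frac{a_i(\ell_i)}{\ell_i}\,\ind{p_i>t_i(c(\ell_i))}\Big]
\le\E\Big[\frac{a_i(L)}{L}\Big].
\]
Summing over $i\in\cH_0$ gives $\FDR(R)\le\alpha\,\E[m^{-1}\sum_{i\in\cH_0}W_i(L/m)]$, which implies the stated bound. Averaging over the $H_i$ gives the unconditional bound. \qed

\subsection{Proofs of Proposition~\ref{prop} and Theorem~\ref{th:pow}}\label{sec:proofpow}

\begin{proof}[Proof of Proposition~\ref{prop}]
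Let $\Q$ be $\P$ or one of the laws $\P_i=\P(\,\cdot\mid H_i=1)$. Under $\Q$ the $p$-values are independent, and at most one of them has changed its distribution. So the mean of $\G_\W(u)$ under $\Q$ is within $1/m$ of $G_\W(u)$.

If $\hu<v$, then $\G_\W(v)<v$. Hoeffding's inequality gives $\Q(\hu<v)\le a$.

For the other tail we may assume $G(v)<v$, since otherwise $b\ge1$. If $\hu>v$, then $\G_\W(u)\ge u$ at one of the at most $m$ grid points $u>v$. At each of these points,
\[
u-G_\W(u)\ge u\Big(1-\frac{G(u)}{u}\Big)\ge v\Big(1-\frac{G(v)}{v}\Big)=v-G(v).
\]
Hoeffding's inequality and a union bound give $\Q(\hu>v)\le b$.

By \eqref{eq:incl}, it follows that
\[
F_i(\Delta_i(v))-a\le\P_i(i\in R)\le F_i(\Delta_i(v))+b .
\]
Multiply by $\pi_1/m$ and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pow}]
Put $u_\w=\fix(G_\w)$. By Lemma~\ref{lem:mean}(a), $u_\w\le u^\star<1-\lambda$. By the definition of $\fix$, $\fix^+_\lambda(G_\w)>0$ and $G_\star(v)<v$ for $v>u^\star$. For $0<v<u^\star$, there is $u>v$ with $G_\star(u)\ge u$, so $G_\star(v)>v$ by Lemma~\ref{lem:mean}(b). In particular, $\fix^-_\lambda(G_\star)>0$ if $\lambda<u^\star$. Since $\beta_\star(v)=G_\star(v)-\alpha\pi_0v$, we obtain
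\[
\beta_\star(v)\ge(1-\alpha\pi_0)v\ \text{ for }0<v<u^\star,\qquad
\beta_\star(v)\le(1-\alpha\pi_0)v\ \text{ for }u^\star<v\le1.
\]
Apply Proposition~\ref{prop} to $\W^\star$ with $G=G_\star$ and $v=u^\star-\lambda$:
\[
\Pow(\SU(\W^\star))\ge(1-\alpha\pi_0)(u^\star-\lambda)-\pi_1\delta_m\big(\fix^-_\lambda(G_\star)\big)\ind{\lambda<u^\star}.
\]
This is trivially true when $\lambda\ge u^\star$. Next apply it to $\w$ with $G=G_\w$ and $v=u_\w+\lambda$, and note that $\beta_\w(u_\w+\lambda)\le\beta_\star(u^\star+\lambda)$:
\[
\Pow(\LSU(\w))\le(1-\alpha\pi_0)(u^\star+\lambda)+\pi_1m\,\delta_m\big(\fix^+_\lambda(G_\w)\big).
\]
Subtracting the two bounds proves the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{th:asymp}}\label{sec:proofasymp}

By Lemma~\ref{lem:mean}, $u^\infty<1$, and Proposition~\ref{prop} applies to every $\W$ with $G=G_\star$. Take $0<v<u^\infty<v'<1$, omitting $v$ if $u^\infty=0$. Then $G^\infty(v)>v$ and $G^\infty(v')<v'$, so both $\delta_m(G_\star(v)-v)$ and $m\,\delta_m(v'-G_\star(v'))$ tend to $0$. Hence
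\begin{align*}
\liminf_m\Pow(\SU(\W^\star))&\ge\lim_m\beta_\star(v)\ge(1-\alpha\pi_0)v,\\
\limsup_m\,\sup_\W\Pow(\SU(\W))&\le\lim_m\beta_\star(v')\le(1-\alpha\pi_0)v'.
\end{align*}
Letting $v$ and $v'$ tend to $u^\infty$ proves \eqref{eq:aspow}. The proposition also shows that the rejection proportion $\hu$ of $R=\SU(\W^\star)$ tends to $u^\infty$ in probability.

For the FDR, let $J\subset(0,1]$ be an interval. The index $\ell_i$ is independent of $(H_i,p_i)$ and $\Delta_i^\star\le1$, so Lemma~\ref{lem:one}(a) gives
\begin{equation}\label{eq:exact}
\E\big[\FDP(R)\ind{\hu\in J}\big]=\frac{\pi_0\alpha}{m}\sum_{i=1}^m\E\big[W_i^\star(\ell_i/m)\ind{\ell_i/m\in J}\big].
\end{equation}
Since $\FDP(R)\le1$, and $\FDP(R)=0$ when $\hu=0$,
\[
\FDR(R)\le\frac{\pi_0\alpha}{m}\sum_{i=1}^m\sup_JW_i^\star+\P(\hu\notin J\cup\{0\}).
\]
If $u^\infty>0$, take $J=[v,v']$. Monotonicity of $\Delta_i^\star$ gives $\sup_JW_i^\star\le v'W_i^\star(v')/v$, so the right side is at most $\pi_0\alpha v'/v+o(1)$. Then let $v,v'\to u^\infty$. If $u^\infty=0$, take $J=(0,1/n)$ and use \eqref{eq:cond}. This proves \eqref{eq:asfdr}. \qed

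\appendix
\section*{Appendix}

Neither section below is used in the proofs above.

\section{Convergence of the FDR}\label{app:fdr}

We show that $\liminf_m\FDR(R)\ge\pi_0\alpha$ for $R=\SU(\W^\star)$, in both cases of Theorem~\ref{th:asymp}.

Suppose $u^\infty>0$ and take $v,v'$ as in Section~\ref{sec:proofasymp}. The number $V\le m$ of indices $i\in\cH_0$ with $p_i\le\Delta_i^\star(v)$ has mean $m\pi_0\alpha v$. With probability tending to one, $v\le\hu\le v'$, and then $\FDP(R)\ge V/(mv')$. So the lower limit is at least $\pi_0\alpha v/v'$, and we let $v,v'\to u^\infty$.

Suppose now that $u^\infty=0$ and \eqref{eq:cond} holds. If $L/m>v>0$, then $\G_{\W^\star}(u)\ge u-1/m$ at some grid point $u>v$. As in the proof of Proposition~\ref{prop}, this has probability at most $m\,\delta_m(v-G_\star(v))$. Thus $L/m\to0$ in probability.

Let $A=\{i:p_i\le\Delta_i^\star(L/m)\}$. Maximality of $L$ gives $|A|=N(L)\le L$. For $i\notin A$ we have $\ell_i=L$, because $N_i(L)=N(L)$ and $N_i\le N$. Hence \eqref{eq:exact} with $J=(0,1]$ gives
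\[
\FDR(R)\ge\pi_0\alpha(1-\E Z),\qquad Z=m^{-1}\sum_{i\in A}W_i^\star(L/m)\in[0,1].
\]
Put $s_i=\sup_{0<u<1/n}W_i^\star(u)$ and $w_i=W_i^\star(1/(2n))$. Then $w_i\le s_i$, and $w_i\le2n/\alpha$ because $\Delta_i^\star\le1$. On $\{L/m<1/n\}$,
\[
Z\le\frac1m\sum_{i=1}^m(s_i-w_i)+\frac1m\sum_{i\in A}w_i\le\Big(\frac1m\sum_{i=1}^ms_i-1\Big)+\frac{2nL}{\alpha m}.
\]
Letting $m\to\infty$ and then $n\to\infty$ shows that $\E Z\to0$.

\section{Convergence of the power of a competitor}\label{app:pow}

Equation \eqref{eq:aspow} bounds the upper limit of $\Pow(\LSU(\w))$ along any sequence of weight vectors, and so bounds its limit whenever there is one. Suppose, as RW do, that $G_\w$ converges to a function $G$ with $\fix^-_\lambda(G)>0$ for $0<\lambda<\fix(G)$. If in addition $\alpha w_i\le1$ for all $i$, then $\beta_\w(u)=G_\w(u)-\alpha\pi_0u$. The first paragraph of Section~\ref{sec:proofasymp}, with $G_\w$ in place of $G_\star$, then shows that the limit exists and equals $(1-\alpha\pi_0)\fix(G)$.

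Without a bound on the weights, the limit may fail to exist. Let $\pi_0=1/2$ and $\alpha=1/20$. For even $i$, let $F_i(t)=\sqrt t$. For odd $i$, let $F_i$ be a fixed c.d.f.\ satisfying \eqref{A1} and equal to $\sqrt{2t}+t$ on $[0,\alpha]$. When $m$ is even, give weight $2$ to each even index. When $m$ is odd, give weight $1$ to each odd index $i\ge3$ and the remaining weight to index $1$. Then $G_\w(u)\to G(u)=\alpha u/2+\sqrt{2\alpha u}/4$, which is continuous and strictly concave with $\fix(G)>0$. However, $\beta_\w(u)$ tends to $\sqrt{2\alpha u}/4$ along even $m$ and to $(\sqrt{2\alpha u}+\alpha u)/4$ along odd $m$. By Proposition~\ref{prop}, the powers along these two subsequences have limits that differ by $\alpha\fix(G)/4$.

\end{document}
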